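# Exact realization and interpolation of stable norms on the two-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makover, Parlier and Sutton showed that the stable norm of a Riemannian two-torus can be prescribed in finitely many rational directions. We prescribe it in all directions at once. Every norm whose curvature measure is carried by the rational directions, except a parallelogram norm, is the stable norm of a continuous metric conformal to any given flat metric. We also determine exactly the sets of directions on which every strictly convex norm can be matched by a stable norm, for analytic, smooth, Hölder and continuous metrics. Finally, a continuous metric with differentiable stable norm is flat, which answers a question of Tran and Yu.

## 1. Introduction

Let $g$ be a continuous Riemannian metric on $T^2=\mathbb R^2/\mathbb Z^2$, and let $d$ be the lifted distance on $\mathbb R^2$. The *stable norm* of $g$ is $N_g(v)=\lim_{t\to\infty}d(0,tv)/t$.

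### Previous results

* For smooth $g$, Bangert [B1, B2] showed that $N_g$ is strictly convex and differentiable in irrational directions. It is differentiable in all directions only if $g$ is flat.
* Makover, Parlier and Sutton [MPS] showed that every strictly convex norm is a limit of stable norms of smooth metrics that agree with it in any given finite set of rational directions.
* Jing, Tran and Yu [JTY] realized polygonal norms with rational vertex directions by conformally flat $C^{1,\alpha}$ metrics.
* Tran and Yu [TY] extended differentiability in irrational directions to continuous conformally flat metrics. They asked [TY, Question 2] whether a nonconstant continuous conformal factor can give a strictly convex dual ball, that is, a differentiable stable norm.

To my knowledge these are the strongest results on the realization problem for $T^2$. The recent flexibility theorems of [MNS, Ng] concern the codimension-one stable norm in dimension at least three.

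### New results

Write $v\wedge w=\det(v,w)$. Let $\mathbb P$ be the circle of lines through $0$, represented by unit vectors. Every norm on $\mathbb R^2$ has a unique representation
$$N(v)=\int_{\mathbb P}|\xi\wedge v|\,d\mu_N(\xi)$$
with $\mu_N$ a finite positive measure, its *curvature measure*. The atoms of $\mu_N$ are the corners of $N$, and $N$ is strictly convex exactly when $\mu_N$ has full support.

Call $N$ *rational* if $\mu_N$ is carried by the rational directions. Equivalently,
$$N(v)=\sum_{w\in W}c_w|w\wedge v|,\qquad c_w>0,\quad \sum_{w\in W} c_w|w|<\infty, \tag{1}$$
where $W$ is a finite or infinite set of pairwise nonparallel primitive integer vectors. The unit ball is a parallelogram exactly when $|W|=2$.

Fix an arbitrary constant metric $g_0$ on $T^2$.

**Theorem 1 (realization).** *Let $N$ be a rational norm. If its unit ball is not a parallelogram, then $N=N_{\rho^2g_0}$ for some continuous $\rho:T^2\to(0,\infty)$. If it is a parallelogram, then $N$ is not the stable norm of any continuous Riemannian metric.*

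Thus the corners of a stable norm at *all* rational directions can form an arbitrary positive summable family. The theorem also shows that parallelograms must be excluded from the polygon statements in the arXiv versions of [JTY] and [TY].

For $E\subset\mathbb P$, let $E^*$ be the set of irrational directions at which $E$ accumulates from both sides.

**Theorem 2 (interpolation).** *Let $E\subset\mathbb P$, let $N$ be a strictly convex norm, and let $\varepsilon>0$. There is a metric $g=\rho^2g_0$ with $N_g=N$ on the lines in $E$ and $|N_g-N|\le\varepsilon N$ everywhere, where*

*(a) $\rho$ is a positive trigonometric polynomial, if $E$ is finite;*

*(b) $\rho$ is positive and continuous, if $\mu_N(E^*)=0$.*

*Conversely:*

*(c) if $E$ is infinite, some strictly convex norm agrees on $E$ with the stable norm of no Hölder continuous Riemannian metric;*

*(d) if $E^*\ne\emptyset$, some strictly convex norm agrees on $E$ with the stable norm of no continuous Riemannian metric.*

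So every strictly convex norm can be matched on $E$ by an analytic, smooth or Hölder metric **if and only if $E$ is finite**. It can be matched by a continuous metric **if and only if $E^*=\emptyset$**. A strictly convex $C^2$ norm can be matched on every closed set of measure zero.

Part (a) contains the main theorem of [MPS]: given $\ell$, let $E$ contain the directions of all lattice vectors with $N\le2\ell$, and take $\varepsilon\le1/2$. It adds irrational directions, analyticity and a prescribed conformal class.

**Theorem 3 (rigidity).** *If $g$ is continuous and $N_g$ is differentiable on $\mathbb R^2\setminus\{0\}$, then $(T^2,g)$ is isometric to a flat torus. If moreover $g=\rho^2g_0$, then $\rho$ is constant.*

This answers the question of Tran and Yu negatively. It also shows that rationality in Theorem 1 cannot be weakened to differentiability in irrational directions. We do not classify the stable norms whose curvature measure has both an atomic and a nonatomic part.

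**Sources of ideas.** Networks of short curves go back to Hedlund [H] and are used in [MPS, JTY]. Measuring length by crossings is Crofton's idea. We order strands as in the Lorenz template of Birman and Williams, and use the balanced words of Morse and Hedlund. Step 2 of Section 6 adapts Ivanov's cyclic-order argument [I], and the area comparison there is in the spirit of Burago and Ivanov [BI]. The main new device is Lemma 6, which performs infinitely many crossings in a bounded region.

## 2. Preliminaries

For nonzero $w\in\mathbb Z^2$, the number $N_g(w)$ is the length of a shortest loop in the class $w$. This is classical for smooth metrics [H, B1], and passes to continuous ones by uniform approximation. Consequently the periodic lift of a shortest loop minimizes distance between any two of its points. Also $d(x,y)\ge N_g(y-x)-C$.

"1-Lipschitz" and "unit speed" refer to $d$.

**Lemma 4.** *Let $p$ be a linear form with $p\le N_g$ and $p(w)=N_g(w)$ for some nonzero $w\in\mathbb Z^2$. There is a 1-Lipschitz function $u_p$ such that $u_p-p$ is periodic and every point is the origin of a unit-speed ray along which $u_p$ increases at unit rate.*

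*Proof.* Put
$$u_p(x)=\limsup_{k\in\mathbb Z^2,\ |k|\to\infty}\big(p(k)-d(x,k)\big).$$
This is finite because $d(0,k)\ge p(k)$ and $d(0,nw)\le p(nw)+C$ for $n\ge1$. The Lipschitz and periodicity properties are immediate. Take a sequence of points $k$ realizing the limsup at $x$. Shortest paths from $x$ to these points subconverge to a ray $\sigma$ with $u_p(\sigma(t))\ge u_p(x)+t$, and equality follows. ∎

We call such rays *$u_p$-rays*. The function $u_p$ also increases at unit rate along every lift of a shortest loop in the class $w$.

A *Farey pair* is a pair $v,v'\in\mathbb Z^2$ with $|v\wedge v'|=1$ and $v\cdot v'\ge0$. The *Farey list of order $n$* consists of the primitive vectors in $[-n,n]^2$ in counterclockwise order. Consecutive members $v,v'$ form a Farey pair with $|v+v'|>n$.

For independent $v,v'\in\mathbb R^2$, let $I(v,v')$ be the arc of directions of $av+bv'$ with $a,b>0$. For any norm $N$,
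$$\Delta(v,v'):=N(v)+N(v')-N(v+v')=2\int_{I(v,v')}\min(|\xi\wedge v|,|\xi\wedge v'|)\,d\mu_N(\xi). \tag{2}$$

## 3. Proof of Theorem 1

Suppose first that $W=\{v,w\}$ and $N=N_g$. Shortest loops in the classes $v$ and $w$ intersect. Choose unit-speed lifts with $\gamma_v(0)=\gamma_w(0)=z$. Since $N(\pm v+w)=N(v)+N(w)$, the concatenations in the classes $\pm v+w$ are also shortest loops.

For small $r$, the three points $\gamma_v(r),\gamma_v(-r),\gamma_w(r)$ are therefore at distance $r$ from $z$ and $2r$ from each other. Rescaling and letting $r\to0$ gives three unit vectors at mutual distance $2$ in the Euclidean plane $(\mathbb R^2,g_z)$. This is impossible.

From now on $|W|\ge3$. In this section Euclidean notions refer to $g_0$. A continuous 1-form is called *closed* if it is locally the differential of a $C^1$ function.

### 3.1. A criterion

**Lemma 5.** *Let $N$ be as in (1). Let $\alpha_j$ be countably many continuous closed 1-forms on $T^2$ whose cohomology classes satisfy $\sum_j|[\alpha_j](v)|=N(v)$. Assume that $F(z,\xi)=\sum_j|\alpha_j(z)(\xi)|$ converges uniformly for unit vectors $\xi$.*

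*Let $X$ be a compact set with $F(z,\cdot)\not\equiv0$ for all $z\in X$. Suppose each $w\in W$ is represented by a regular $C^1$ loop $\gamma_w\subset X$ such that:*

1. *no $\alpha_j(\dot\gamma_w)$ changes sign;*
2. *at each point $z$ of $\gamma_w$, its unit tangent maximizes $F(z,\cdot)$ on the unit circle.*

*Then $\rho(z)=\max_{|\xi|=1}F(z,\xi)+\operatorname{dist}(z,X)$ is continuous and positive, and $N_{\rho^2g_0}=N$.*

*Proof.* Continuity and positivity are clear. Put $g=\rho^2g_0$. A loop in the class $v$ has $g$-length at least $\sum_j\int|\alpha_j|\ge N(v)$, so $N_g\ge N$. By conditions 1 and 2, equality holds for $\gamma_w$. Hence $N_g=N$ on the closure of the set of directions of $W$. On each complementary cone $N$ is linear, so convexity gives $N_g\le N$ there. ∎

### 3.2. Shuffling infinitely many strips

Fix $\kappa>0$ and a countable linearly ordered set $I=A\sqcup B$. Let $\tau_i,\theta_i>0$ satisfy $\sum\tau_i\le T$ and $\theta_i\to0$. The latter means that only finitely many $\theta_i$ exceed any given positive number. Put
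$$h_i=\frac{2\theta_i\tau_i}{\pi},\qquad h_A=\sum_{a\in A}h_a,\qquad h_B=\sum_{b\in B}h_b.$$
Define $m_i$ on $[0,h_i]$ by
$$m_i\Big(\int_0^t\theta_i\sin\frac{\pi r}{\tau_i}\,dr\Big)=\kappa\theta_i\sin\frac{\pi t}{\tau_i},\qquad 0\le t\le\tau_i.$$
This function is continuous, symmetric about $h_i/2$, and zero at the endpoints. Its integral is $\kappa\theta_i^2\tau_i/2$.

A *standard strip* of type $i$ is a horizontal strip $y_0<y<y_0+h_i$ carrying the form $m_i(y-y_0)\,dy$. Standard strips are *stacked* in a given order if each begins at a common base height plus the sum of the widths of its predecessors. A *crossing pair* is a pair $a\in A$, $b\in B$ with $a<b$.

**Lemma 6.** *In the box $[-1,T+1]\times[-h_B,h_A]$ there are strips $S_i$, each the region strictly between two $C^1$ graphs over the $x$-axis, and continuous closed forms $\omega_i$ vanishing off $S_i$, with the following properties.*

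1. *For $x\le0$ the strips are standard and stacked with $B$ below $A$, each in its induced order. For $x\ge T$ they are standard and stacked in the order of $I$.*
2. *For $i\ne j$, the closure of $S_i$ meets $S_j$ only if $\{i,j\}$ is a crossing pair. Moreover $|\omega_i|\le C\theta_i$, with $C$ independent of $i$.*
3. *Consider a point on a boundary graph of $S_i$, where that graph has slope $\lambda$. If $\lambda=0$, all the forms vanish at the point. Otherwise exactly one is nonzero, and it equals $\kappa|\lambda|\,dy$. We have $\lambda\ge0$ for $i\in B$ and $\lambda\le0$ for $i\in A$.*

*Proof.* For $i\in I$ put
$$t_i=\sum_{a\in A,\ a<i}\tau_a,\qquad s_i=\sum_{b\in B,\ b>i}\tau_b.$$
The intervals $J_a=(t_a,t_a+\tau_a)$, $a\in A$, are disjoint. So are the intervals $J_b=(s_b,s_b+\tau_b)$, $b\in B$. Define
$$\varphi(t)=\theta_a\sin\frac{\pi(t-t_a)}{\tau_a}\ \text{ on }J_a,\qquad \psi(s)=\theta_b\sin\frac{\pi(s-s_b)}{\tau_b}\ \text{ on }J_b,$$
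and extend both by zero to $\mathbb R$. They are continuous because $\theta_i\to0$. They vanish at the endpoints of their intervals, and $\varphi(t_i)=\psi(s_i)=0$ for every $i\in I$.

Let $\Phi,\Psi$ be their primitives vanishing at $0$. The functions $\Phi_b(t)=\Phi(\min(t,t_b))$ and $\Psi_a(s)=\Psi(\min(s,s_a))$ are then $C^1$ and nondecreasing. Define $S_a$ and $S_b$ as the unions of the graphs
$$y=\Phi(t)-\Psi_a(x-t)\quad(t\in J_a),\qquad\qquad y=\Phi_b(x-s)-\Psi(s)\quad(s\in J_b).$$
By the implicit function theorem, $t$ is a $C^1$ function on $S_a$ and $s$ is a $C^1$ function on $S_b$. Set
$$\omega_a=\kappa\varphi(t)^2dt=\kappa\varphi(t)^2\,\frac{dy+\Psi_a'(x-t)\,dx}{\varphi(t)+\Psi_a'(x-t)},$$
$$\omega_b=-\kappa\psi(s)^2ds=\kappa\psi(s)^2\,\frac{dy-\Phi_b'(x-s)\,dx}{\psi(s)+\Phi_b'(x-s)}.$$
Then
$$|\omega_a|\le C\varphi(t),\qquad|\omega_b|\le C\psi(s). \tag{3}$$
So the forms extend continuously by zero. Their primitives, extended by constants above and below the strips, are $C^1$.

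For $x\le0$ the graphs are $y=\Phi(t)$ and $y=-\Psi(s)$. For $x\ge T$ they are $y=\Phi(t)-\Psi(s_a)$ and $y=\Phi(t_b)-\Psi(s)$, so $S_i$ begins at height $-h_B+\sum_{j<i}h_j$. This proves property 1.

For two indices in $A$, or two in $B$, the disjointness in property 2 follows from monotonicity of the height in $t$, or in $s$. Now take $s\in\overline{J_b}$ and $t\in J_a$. The height of the $s$-graph minus that of the $t$-graph is
$$[\Phi_b(x-s)-\Phi(t)]+[\Psi_a(x-t)-\Psi(s)]. \tag{4}$$

* If $a>b$, then $t>t_b$ and $s\ge s_a$. Since $\varphi(t)>0$, expression (4) is negative.
* If $a<b$, then $t<t_b$ and $s\le s_a$. The first bracket has exactly the sign of $x-s-t$, and the second has that sign or is zero. So the graphs meet exactly at $x=s+t$.

Let $s$ be an endpoint of $J_b$. The slope $\lambda=\Phi_b'(x-s)$ of its graph is nonzero exactly when $t=x-s$ lies in some $J_a$ with $a<b$. By the above, this is exactly when the point lies in $S_a$. There $\Psi_a'(x-t)=\Psi_a'(s)=0$, so $\omega_a=\kappa\varphi(t)\,dy=\kappa\lambda\,dy$.

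The remaining cases follow by exchanging $A$ and $B$, reversing the order and reflecting $y$. ∎

### 3.3. The combinatorial network

Choose distinct $e_1,e_2,e_3\in W$. Split off half of each corresponding term of (1), and rename the remaining coefficients. This gives
$$N(v)=\sum_{j=1}^3|\ell_j(v)|+\sum_{w\in W}c_w|w\wedge v|,$$
where all $c_w>0$ and $\ell_j$ is a linear form with kernel $\mathbb Re_j$.

Take half of a Farey list, $a_0,\dots,a_M=-a_0$, containing each $e_j$ up to sign. After changing signs, each $w\in W$ is uniquely of the form $w=pa_k+qa_{k+1}$ with $0\le k<M$ and coprime integers $p>0$, $q\ge0$. We say that $w$ belongs to *sector* $k$. No $\ell_j$ takes values of opposite signs on $a_k$ and $a_{k+1}$.

For each $k$ choose oriented closed straight lines $L_k^0,L_k^1\subset T^2$ in the classes $a_k,a_{k+1}$. Choose all $2M$ lines distinct and without triple points. They form a finite four-valent graph. The lines $L_k^0$ and $L_k^1$ meet exactly once, at a vertex $z_k$.

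**Strands.** To $w=pa_k+qa_{k+1}$ associate $f_w=q/(p+q)$ and the binary sequence
$$\big(\lfloor(n+1)f_w\rfloor-\lfloor nf_w\rfloor\big)_{n\ge0}.$$
Its $p+q$ distinct shifts are the *strands* of $w$. In every block of length $n$, the number of ones differs from $nf_w$ by less than $1$.

A strand $\sigma_0\sigma_1\sigma_2\dots$ runs once around $L_k^{\sigma_0}$ from $z_k$ to $z_k$, and is then continued by the strand $\sigma_1\sigma_2\dots$. The strands of $w$ thus form a loop in the class $w$. On each line, order the strands lexicographically from right to left.

**Vertices.** At each vertex $z$ choose $j(z)$ so that $e_{j(z)}$ is parallel to neither line through $z$. The form $\ell_{j(z)}$ is positive on two of the four outgoing directions and negative on the other two. Take positively oriented orthonormal coordinates $(x,y)$ at $z$ whose positive $x$-axis bisects one of these two pairs. Let $\epsilon_z$ be the sign of $\ell_{j(z)}$ on that pair. At $z_k$, choose the pair $a_k,a_{k+1}$.

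Let $A$ be the set of strands on the upper left edge and $B$ the set on the lower left edge, each ordered from bottom to top. Order $I=A\sqcup B$ as follows.

* If the two lines belong to different sectors, put all of $A$ before all of $B$. Each strand then continues along its own line.
* At $z_k$, the set $A$ consists of the strands beginning with $0$, and $B$ of those beginning with $1$. Order $I$ lexicographically by the shifted sequences. This preserves the orders of $A$ and $B$. It also delivers the continuing strands, correctly ordered, to $L_k^0$ below and $L_k^1$ above.

**Sign rule.** *Two strands of the same $w$ never form a crossing pair. If a strand of $v$ crosses a strand of $w$, it does so from right to left exactly when $w\wedge v>0$.*

For sectors $k<k'$ this holds because $a\wedge a'>0$ for all nonparallel $a,a'$ in the respective closed cones.

At $z_k$, consider a crossing pair $a\in A$, $b\in B$, belonging to $w$ and $v$ respectively. Since $a<b$, there is a finite word $P$ such that $a$ begins with $0P0$ and $b$ begins with $1P1$. These blocks have equal length and their numbers of ones differ by $2$. Hence $f_v>f_w$, that is, $w\wedge v>0$. Since $b$ crosses $a$ from right to left, the rule follows.

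### 3.4. Assembly

The vector $w$ has at most $C|w|$ strands, and $\sum c_w|w|<\infty$. We can therefore choose $\tau_w>0$ such that $c_w/\tau_w\to0$ and the sum of the $\tau_w$ over all strands is less than some finite $T$.

Choose $\kappa>0$ so that $3\kappa(T+1)$ is less than the absolute value of every nonzero increment of any $\ell_j$ along an edge of the graph. Define $\theta_w$ by
$$\kappa\theta_w^2\tau_w/2=c_w.$$
Then $\theta_w\to0$. Give each strand of $w$ the parameters $\tau_w,\theta_w$.

**Boxes and bands.** For each vertex take the box of Lemma 6. Each vertical side is divided into two segments, one for each edge on that side. Prolong these four segments to bands of constant width, swept out by parallel smooth curves that smoothly continue the horizontal lines. (A band without strands is just a curve.)

Bend the upper bands upward and the lower bands downward, with small curvature. Do this so that they are disjoint outside the box and, outside a large disc, are straight and centred on the four half-lines of the vertex. Near each of the two points where bands separate, make their facing boundaries mirror images.

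Shrink these finitely many pictures by a common small factor and place them at the vertices, transporting the coordinates and forms. The straight parts join up along the edges. Let $X\subset T^2$ be the union of all boxes and bands.

**The forms $\alpha_w$.** Continue the standard strips and their forms along the bands, with $y$ replaced by the normal coordinate. By Lemma 6 and the sign rule, the strips of $w$ join into an embedded annulus in the class $w$. Let $\gamma_w$ be one of its boundary curves.

Choose the signs of the forms so that they are positive across the annulus from right to left. They join into a continuous closed form $\alpha_w$ on $T^2$, with
$$[\alpha_w](v)=c_w\,w\wedge v.$$
At each point at most two of these forms are nonzero, and $\sup|\alpha_w|\le C\theta_w\to0$. So $\sum|\alpha_w|$ converges uniformly.

**Three more forms.** We construct $C^1$ functions $b_j$ on $\mathbb R^2$ with $b_j-\ell_j$ periodic. On the box at a lifted vertex $z$, put
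$$b_{j(z)}=\ell_{j(z)}(z)+\epsilon_z\kappa x,\qquad b_j=\ell_j(z)\quad(j\ne j(z)).$$
Use the same formulas on short initial pieces of the four bands. There $x$ is continued as the function that is constant on normal segments and is an arclength parameter on the facing boundary.

On the rest of each band, let $b_j$ be smooth and constant on normal segments. If the edge is parallel to $e_j$, the prescribed values at the two ends are the same constant, and we take $b_j$ constant. Otherwise interpolate monotonically in the same sense as $\ell_j$, with nonzero derivative between the two end pieces. The choice of $\kappa$ permits this. At each point of $X$, some $db_j$ is nonzero.

These functions extend locally to $C^1$ functions with the same differentials on $X$. This needs checking only at a point where two bands separate. Move that point to the origin and write the facing boundaries as $y=\pm G(x)$, with $G=0$ on the side of the box. Let $\sigma(x,y)$ be the arclength parameter of the foot of the perpendicular to $y=G(x)$. The continuation of $x$ is $\sigma(x,|y|)$. In the cusp $|y|<G$, replace $|y|$ by $(y^2+G^2)/(2G)$. This expression has bounded gradient and matches $|y|$ to first order along $|y|=G>0$. Since $\partial_y\sigma(0,0)=0$, the resulting extension is $C^1$.

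A partition of unity now extends $b_j-\ell_j$ to $T^2$ without changing its differential on $X$.

**Verification.** Apply Lemma 5 to the forms $db_1,db_2,db_3$ and $\alpha_w$, $w\in W$.

Condition 1 holds for the forms $\alpha_w$ by the sign rule and Lemma 6(3). It holds for $db_j$ because, along a loop of sector $k$, the function $b_j$ varies in the same sense as $\ell_j$ does along $a_k$ and $a_{k+1}$.

For condition 2, consider a point of $\gamma_w$ in a band. All the forms $\alpha_v$ vanish there, and the gradients of the $b_j$ are tangent to $\gamma_w$. So the tangent maximizes $F$. In a box, $\gamma_w$ has direction $\pm(1,\lambda)$, and Lemma 6(3) gives
$$F=\kappa\big(|dx|+|\lambda|\,|dy|\big).$$
By the Cauchy–Schwarz inequality, this is maximized on the unit circle in the direction $(1,\lambda)$. Theorem 1 follows. ∎

**Remark 7.** If $W$ is finite, $\rho$ can be chosen to depend continuously, in the uniform norm, on the coefficients in (1) near any given positive values.

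Indeed, keep $\ell_j$, $b_j$, $\kappa$, $T$, $X$ and the widths $h_w$ fixed. Solve $h_w=2\theta_w\tau_w/\pi$ and $c_w=\kappa\theta_w^2\tau_w/2$ for $\theta_w$ and $\tau_w$. The sum of the $\tau_w$ over all strands stays below $T$. The forms are jointly continuous in the point and the parameters: inside the strips by their formulas, and at the boundaries by (3).

## 4. Proof of Theorem 2(a) and (b)

**(b)** Replace $E$ by its closure and add a finite $\delta$-net, with $\delta$ small. This does not change $E^*$. Call the components of $\mathbb P\setminus E$ *gaps*. Assign each endpoint of a gap to one adjacent gap, obtaining disjoint arcs $J$. Every direction outside these arcs is a two-sided accumulation point of $E$. Hence, outside the arcs, $\mu_N$ is carried by rational directions.

Represent each $J$ by a short arc of unit vectors and put $z_J=\int_J\xi\,d\mu_N$. Since $\mu_N$ has full support, $z_J$ lies in the open cone over the gap. Write $z_J=c_1w_1+c_2w_2$, with $c_1,c_2>0$ and distinct primitive vectors $w_1,w_2$ in that open cone.

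If the direction of $v$ lies in $E$, then $\xi\wedge v$ does not change sign on $J$. Therefore
$$\int_J|\xi\wedge v|\,d\mu_N=|z_J\wedge v|=c_1|w_1\wedge v|+c_2|w_2\wedge v|.$$
Also $c_1|w_1|+c_2|w_2|\le2|z_J|\le2\mu_N(J)$.

Replacing each $\mu_N|_J$ by these two atoms gives a rational norm $N'$ that agrees with $N$ on $E$. It has an atom between any two consecutive points of the net, so it has at least three. Both norms are $2\mu_N(\mathbb P)$-Lipschitz for the Euclidean distance, so $|N'-N|\le\varepsilon N/2$ when $\delta$ is small. Apply Theorem 1 to $N'$.

**(a)** Now the enlarged set $E=\{v_1,\dots,v_k\}$ is finite, and $N'$ has a finite set $W$ of atoms, two in each gap.

The vectors $(|w\wedge v_i|)_{i=1}^k$, $w\in W$, span $\mathbb R^k$. To see this, suppose the function $\xi\mapsto\sum_i\lambda_i|\xi\wedge v_i|$ vanishes on $W$. It is linear on the cone over each gap, so it vanishes identically. Its corner at $v_i$ then forces $\lambda_i=0$.

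By Remark 7 there is therefore a continuous family $\rho_t$, indexed by a small closed ball about $0$ in $\mathbb R^k$, with
$$N_{\rho_t^2g_0}(v_i)=N(v_i)+t_i,\qquad |N_{\rho_t^2g_0}-N|\le\tfrac34\varepsilon N.$$
The Fejér means $\rho_{t,n}$ are positive trigonometric polynomials. They converge uniformly to $\rho_t$, uniformly in $t$. So the continuous maps
$$t\mapsto\big(N_{\rho_{t,n}^2g_0}(v_i)-N(v_i)\big)_{i=1}^k$$
converge uniformly to the identity. For large $n$ they have a zero, by Brouwer's theorem. The corresponding metric has the required properties. ∎

## 5. Proof of Theorem 2(c) and (d)

**Lemma 8.** *Let $g$ have a nondecreasing modulus of continuity $\varpi$. There are $C,R_0>0$ such that, for every Farey pair $v,v'$ with sum $w$ and every $R$ with $|w|^{-1}\le R\le R_0$, the norm $N=N_g$ satisfies*
$$\Delta(v,v')\le C\Big(R\,\varpi(CR)+\frac1{R|w|^2}\Big).$$

*Proof.* Let $\gamma$ be a unit-speed lift of a shortest loop in the class $w$, and put $L=N(w)$. It is a properly embedded line with $\gamma(t+L)=\gamma(t)+w$.

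We first find points $x=\gamma(s)$ and $y=\gamma(t)+v$ with $|x-y|\le\sqrt2/|w|$. This is clear if $\gamma$ meets $\gamma+v$. Otherwise the lines $\gamma+jv$ are disjoint and ordered by $j$. Choose a coordinate vector $e$ with $n=|w\wedge e|\ge|w|/\sqrt2$. As sets, $\gamma+e=\gamma\pm nv$. So the unit segment from $\gamma(0)$ to $\gamma(0)+e$ meets $n+1$ consecutive lines in order, and two consecutive ones come within $1/n$ of each other.

Let $p$ support $N$ at $w$. Evaluating $u_p$ at $x$ and $y$ gives $s-t=p(v)+O(1/|w|)$. Both $v$ and $v'$ lie within $1/|w|$ of the ray $\mathbb R_+w$. Hence
$$s-t=N(v)+O(1/|w|),\qquad L-(s-t)=N(v')+O(1/|w|).$$
If $R_0$ is small, both quantities exceed $2R$.

Put $x_\pm=\gamma(s\pm R)$ and $y_\pm=\gamma(t\pm R)+v$. Close up the arcs $\gamma|_{[t+R,s-R]}$ and $\gamma|_{[s+R,t+L-R]}$ into loops in the classes $v$ and $v'$. This gives
$$\Delta(v,v')\le d(x_-,y_+)+d(y_-,x_+)-4R. \tag{5}$$

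Let $\|\cdot\|$ be the Euclidean norm $g_x$, and put $\eta=\varpi(CR)$. Among the six points $x,y,x_\pm,y_\pm$, squared distances for $d$ and for $\|\cdot\|$ differ by $O(\eta R^2)$. Since $\gamma$ is minimizing, the parallelogram law gives
$$\|x_++x_--2x\|^2+\|y_++y_--2y\|^2=O(\eta R^2).$$
Euler's quadrilateral identity then yields
$$\begin{aligned}\|x_--y_+\|^2+\|y_--x_+\|^2&\le\|x_+-x_-\|^2+\|y_+-y_-\|^2+\|x_++x_--y_+-y_-\|^2\\&\le8R^2+O(\eta R^2+|w|^{-2}).\end{aligned}$$
So the two distances in (5) have sum at most $4R+O(\eta R+R^{-1}|w|^{-2})$. ∎

**Proof of (d).** We first show that $\mu_{N_g}$ has no irrational atom for any continuous $g$. For conformally flat metrics this is the main theorem of [TY].

Taking $R=K/|w|$ in Lemma 8, with $K$ arbitrarily large, gives $\Delta(v,v')=o(1/|w|)$. Let $\xi$ be an irrational unit vector. Write $\xi=av+bv'$ with $a,b>0$, starting from signed coordinate vectors $v,v'$. Run the subtractive Euclidean algorithm: if $a>b$, replace $(v,v')$ by $(v,v+v')$, and symmetrically if $b>a$.

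Infinitely often $1/2<a/b<2$, and then $\min(a,b)\ge1/(4|w|)$. For these pairs, (2) gives $\mu_{N_g}(\{\xi\})\le2|w|\Delta(v,v')\to0$.

Now let $\xi\in E^*$ and $N(v)=|v|+|\xi\wedge v|$. Any norm agreeing with $N$ on $E$ has the same one-sided derivatives at $\xi$, and hence a corner there. It is not a stable norm. ∎

**Proof of (c).** Let $g$ be $\alpha$-Hölder and put $\beta=\alpha/(2+\alpha)$. Taking $R=|w|^{-2/(2+\alpha)}$ gives $\Delta(v,v')\le C|w|^{-1-\beta}$ for large $|w|$.

Write unit vectors in $I(v,v')$ as $\xi=av+bv'$. Since $\sum_{k\ge0}\min(b,(a-kb)_+)=a$, formula (2) gives
$$2\int_{I(v,v')}a\,d\mu_{N_g}=\sum_{k\ge0}\Delta(v,kv+v')\le C\sum_{k\ge0}(|w|+k|v|)^{-1-\beta}\le\frac{C'}{|v|\,|w|^\beta}.$$
The symmetric estimate holds for $b$. As $1\le a|v|+b|v'|$, we obtain
$$\mu_{N_g}(I(v,v'))\le C|v+v'|^{-\beta}. \tag{6}$$

Let $E$ be infinite. For each $n$, some arc $I_n$ between consecutive members of the Farey list of order $2^{n^2}$ contains three directions of $E$. Let $\xi_n$ be the middle one, and put
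$$N(v)=|v|+\sum_{n\ge1}2^{-n}|\xi_n\wedge v|.$$
Write $\xi_n=x+z$, with $x,z$ on the two outer lines. If $N_g=N$ on $E$, the two norms have the same $\Delta(x,z)$. The integrand in (2) for this pair is largest at $\xi_n$. Hence $\mu_{N_g}(I_n)\ge2^{-n}$, which contradicts (6) for large $n$. ∎

Estimate (6) also shows that "continuous" cannot be replaced by "Hölder" in Theorem 1: place an atom of mass $2^{-n}$ at a rational direction in each $I_n$.

## 6. Proof of Theorem 3

Let $N=N_g$ be differentiable, and hence $C^1$, away from $0$. Let $K$ be its dual unit ball and $V$ the area of $(T^2,g)$. We prove $|K|\ge\pi V$, and then show that this forces flatness.

For each primitive $w$ put $p_w=dN(w)$. Fix a shortest loop $\gamma_w$ in the class $w$, with $\gamma_{-w}$ its reverse, and let $Z_w\subset\mathbb R^2$ be its preimage. Let $w_1,\dots,w_{2m}$ be the Farey list of order $n$, indexed cyclically, so that $w_{i+m}=-w_i$. Abbreviate $p_i=p_{w_i}$, $u_i=u_{p_i}$, $\gamma_i=\gamma_{w_i}$ and $Z_i=Z_{w_i}$.

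### Step 1. Comparing neighbours

Put
$$\eta_i=(p_i-p_{i+1})(w_i)+(p_{i+1}-p_i)(w_{i+1}),\qquad \eta^{(n)}=\sum_i\eta_i.$$
Both terms of $\eta_i$ are nonnegative. So $p_{i+1}-p_i$ vanishes on some ray in the cone spanned by $w_i,w_{i+1}$, which gives
$$\eta_i\le|p_{i+1}-p_i|\big(|w_i|^{-1}+|w_{i+1}|^{-1}\big).$$
The sum $\sum|p_{i+1}-p_i|$ is at most the perimeter of $K$, and its largest term tends to $0$ because $N$ is $C^1$. Only boundedly many $w_i$ lie in any fixed ball. Hence $\eta^{(n)}\to0$.

We need two facts.

**(A)** *Along a unit-speed lift $\gamma$ of $\gamma_i$, the function $t-u_{i\pm1}(\gamma(t))$ is nondecreasing and grows by at most $\eta^{(n)}$ per period.* This is immediate from the definitions.

**(B)** *On a disc $D$ missing $Z_i\cup Z_{i+1}$, the oscillation of $h=u_{i+1}-u_i$ is at most $\eta_i$.*

To prove (B), base $\gamma_i$ and $\gamma_{i+1}$ at a common point and lift their commutator to a closed curve $P$. The function $h$ is monotone on each of the four sides of $P$, so its oscillation on $P$, and on every integer translate of $P$, is $\eta_i$.

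The winding numbers of the integer translates of $P$ around $D$ sum to $w_i\wedge w_{i+1}=1$. Hence some translate $P'$ separates $D$ from infinity. From any $x\in D$, both a $u_{i+1}$-ray and a $u_i$-ray must meet $P'$. The function $h$ is nondecreasing on the first and nonincreasing on the second. Thus $\min_{P'}h\le h(x)\le\max_{P'}h$, proving (B).

### Step 2. Bounded variation

Fix $x,y$ and put $D_i=u_i(y)-u_i(x)$. We claim there are no indices $i,j,k,l$ in cyclic order and no $\lambda$ with $D_i,D_k>\lambda>D_j,D_l$.

Suppose there are. Add constants so that $u_i(y)=u_k(y)=\lambda$ and $u_j(x)=u_l(x)=0$. The function
$$\max(u_i,u_k)-\max(u_j,u_l)$$
is then positive on the $u_i$- and $u_k$-rays from $y$, and negative on the $u_j$- and $u_l$-rays from $x$.

A $u_p$-ray $\sigma$ satisfies $p(\sigma(t))=t+O(1)$ and $N(\sigma(t))\le t+O(1)$. So $\sigma(t)/t$ approaches the face $\{N=p=1\}$. Cyclically adjacent forms among the four are distinct, because their values of $D$ differ. By differentiability, the four faces are therefore disjoint arcs in the given cyclic order. The two pairs of rays thus leave a large disc at alternating points, and must intersect. This contradiction proves the claim.

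Hence the cyclic sequence $(D_i)$ crosses almost every level at most twice, and $\sum|D_{i+1}-D_i|\le4d(x,y)$. Letting $y\to x$ along the coordinate directions gives
$$\sum_i|du_{i+1}-du_i|\le C\quad\text{almost everywhere}, \tag{7}$$
with $C$ independent of $n$.

### Step 3. Averaged differentials

Let $G_i(x)$ be the mean of $du_i$ over the Euclidean disc $B(x,r)$. Call $i$ *active at $x$* if $Z_i$ meets this disc.

We use the following blow-up fact. Let $r_k\to0$ and $x_k\to x$. Let $\sigma_k:\mathbb R\to\mathbb R^2$ have unit speed, with $\sigma_k(0)\in B(x_k,r_k)$. Let $f_k$ be 1-Lipschitz, with
$$f_k(\sigma_k(r_kt))-f_k(\sigma_k(0))=r_kt+o(r_k)\quad\text{for each }t.$$
Then, along a subsequence, the curves $(\sigma_k(r_kt)-x_k)/r_k$ converge to a straight line with $g_x$-unit velocity $e$, and the means of $df_k$ over $B(x_k,r_k)$ converge to $g_x(e,\cdot)$.

Indeed, the rescaled functions subconverge to a function $f$ that is 1-Lipschitz for $g_x$ and increases at unit rate along the limit curve. That curve is therefore a line $z_0+te$. Letting $t\to\pm\infty$ in $|f(z)-f(z_0)-t|\le\|z-z_0-te\|_{g_x}$ shows that $f$ is affine with differential $g_x(e,\cdot)$. The means converge by the divergence theorem.

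Fix a small $\varepsilon>0$. Take $r$ sufficiently small, and then $n$ so large that $\eta^{(n)}\le r^2$. By (A), the blow-up fact and compactness of $T^2$, whenever $i$ is active at $x$ the four covectors $G_{i-1},G_i,G_{i+1},-G_{i+m}$ lie within $\varepsilon$ of one $g_x$-unit covector.

If $i$ and $i+1$ are both inactive, (B) and the divergence theorem give $|G_{i+1}-G_i|\le C\eta_i/r$. These bounds sum to at most $Cr\le\varepsilon$.

Suppose some index is active at $x$. Then each $G_i$ is within $O(\varepsilon)$ of $G_j$, where $j$ is the last active index at or before $i$. The set of active indices is invariant under $i\mapsto i+m$. So for all $i$,
$$|G_i|_g=1+O(\varepsilon),\qquad G_{i+1}-G_i=O(\varepsilon),\qquad G_{i+m}+G_i=O(\varepsilon). \tag{8}$$
It follows that the closed polygon $(G_i(x))$ winds an odd number of times around $0$. In particular, the active $G_j(x)$ come within $O(\varepsilon)$ of every unit covector.

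### Step 4. Every point has an active index

Let $Z$ be the closure of $\bigcup_wZ_w$. Suppose $Z\ne\mathbb R^2$. Choose an open disc $D$ missing $Z$ with a point $z\in\partial D\cap Z$, and a $g_z$-unit vector $e$ transverse to $\partial D$.

Apply Step 3 at $z$, with $\varepsilon_k,r_k\to0$ and $n_k$ so large that some index is active. There are active indices $j_k$ with $G_{j_k}(z)\to g_z(e,\cdot)$. After blow-up, the corresponding lifts subconverge to a complete line of direction $e$. This line must miss the open half-plane obtained by blowing up $D$, which is impossible.

So $Z=\mathbb R^2$. By compactness, for fixed $r$ and large $n$, every point has an active index.

### Step 5. The area inequality

For such $r$ and $n$, consider the continuous 2-form $\Omega=\frac12\sum_iG_i\wedge G_{i+1}$ on $T^2$. Each $G_i$ is a closed form in the class $p_i$. Thus
$$\int_{T^2}\Omega=\tfrac12\sum_ip_i\wedge p_{i+1}\in[0,|K|].$$

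Let $\vartheta_i$ be the signed $g$-angle from $G_i$ to $G_{i+1}$. By (8), $G_i\wedge G_{i+1}=(1+O(\varepsilon))\vartheta_i\,dA_g$. By (7) and (8), $\sum|\vartheta_i|\le C$. Moreover $\sum\vartheta_i$ is an odd multiple of $2\pi$. Hence $|\Omega|\ge(\pi-O(\varepsilon))\,dA_g$ everywhere.

By continuity $\Omega$ has constant sign. Integrating and letting $\varepsilon\to0$ gives
$$|K|\ge\pi V. \tag{9}$$

### Step 6. Equality and flatness

Define the quadratic form
$$Q(p)=\inf_\phi\int_{T^2}|p+d\phi|_g^2\,dA_g,$$
where $\phi$ ranges over periodic Lipschitz functions. Since $p\wedge q=\int(p+d\phi)\wedge(q+d\chi)$ for all such $\phi,\chi$, we have $|p\wedge q|^2\le Q(p)Q(q)$. So $\{Q\le V\}$ is an ellipse of area at most $\pi V$.

By Lemma 4 this ellipse contains every $p_w$. These are dense in $\partial K$, so it contains $K$. By (9), $K$ is an ellipse of area exactly $\pi V$.

Choose conjugate radii $p,q\in\partial K$, so that $p\wedge q=V$. Taking limits of the functions $u_{p_w}-u_{p_w}(0)$ gives 1-Lipschitz functions $u,u'$ with $u-p$ and $u'-q$ periodic. Then
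$$V=\int_{T^2} du\wedge du'\le\int_{T^2}|du|_g|du'|_g\,dA_g\le V.$$
So the differential of $H=(u,u')$ is almost everywhere an orientation-preserving isometry from $g$ to the Euclidean metric. In particular, $H$ is quasiregular.

The map $H$ differs from the linear map $(p,q)$ by a bounded map, so it is proper of degree one. By Stoïlow factorization [AIM, §5.5], a quasiregular map of the plane is an entire function composed with a quasiconformal homeomorphism. Here the entire function is proper of degree one, hence affine. So $H$ is a quasiconformal homeomorphism.

Its inverse therefore lies in $W^{1,2}_{\rm loc}$ and has isometric differential almost everywhere. Thus $H$ and $H^{-1}$ are both 1-Lipschitz, and $H$ is an isometry onto the Euclidean plane. It conjugates $\mathbb Z^2$ to a lattice of translations, so $(T^2,g)$ is flat.

If $g=\rho^2g_0$, then $H$ is holomorphic for the complex structure of $g_0$. Being Lipschitz, it is affine, and so $\rho$ is constant. ∎
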